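# An Elementary Proof of Well-Posedness for Dissipative Evolutions in Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Conger, Hoffmann and Savaré on evolution variational inequalities driven by a bifunction with
$$\mathsf b(x,y)+\mathsf b(y,x)\le \eta\,\mathsf d^2(x,y).$$
Each step of their variational movement scheme is solved by one maximizing sequence of convex combinations, without the KKM lemma or any fixed point or separation theorem. One elementary maximum principle then gives the error estimate of order $\sqrt\tau$, uniqueness, and contraction. The proof also shows that two-point convexity can replace barycentric convexity when the time step is small.

## 1 Introduction

A gradient flow in a metric space can be constructed by iterated minimization and characterized by an evolution variational inequality (EVI) [1]. Conger, Hoffmann and Savaré [5] extended this theory by replacing the energy difference $\varphi(y)-\varphi(x)$ with a bifunction $\mathsf b(y,x)$. Their setting includes monotone operators, min-max flows, and coupled multispecies systems. We give a simpler proof of their well-posedness theorem.

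**The evolution.** Let $\mathrm D$ be a nonempty subset of a metric space $(\mathrm X,\mathsf d)$. Passing to the completion, we take $\mathrm X$ complete. Given $\mathsf b:\mathrm D\times\mathrm D\to\mathbb R$ and $\eta,\kappa\in\mathbb R$, put
$$\lambda:=\eta-\kappa,\qquad \mathsf b^\kappa(y,x):=\mathsf b(y,x)-\tfrac\kappa2\mathsf d^2(x,y),\qquad \hat{\mathsf b}^\kappa(y,x):=\lambda\,\mathsf d^2(x,y)-\mathsf b^\kappa(x,y),$$
with $\hat{\mathsf b}^\kappa(y,x):=-\infty$ for $x\in\overline{\mathrm D}\setminus\mathrm D$. The local and global slopes at $x\in\mathrm D$ are
$$\Delta(x):=\limsup_{y\to x}\frac{(\mathsf b(y,x))_-}{\mathsf d(x,y)},\qquad \Delta^\kappa(x):=\sup_{y\ne x}\frac{(\mathsf b^\kappa(y,x))_-}{\mathsf d(x,y)},$$
with $\Delta=0$ at isolated points. Clearly $\Delta\le\Delta^\kappa$.

A *strong solution* is a locally absolutely continuous curve $\mathsf x:[0,\infty)\to\mathrm D$ such that, for each $y\in\mathrm D$ and a.e. $t>0$,
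$$\frac12\frac{\mathrm d}{\mathrm dt}\mathsf d^2(\mathsf x(t),y)\le \mathsf b^\kappa(y,\mathsf x(t)).\tag{EVI}$$
A *weak solution* is a continuous curve $\mathsf x:[0,\infty)\to\overline{\mathrm D}$ that satisfies this inequality in distributions, with $\hat{\mathsf b}^\kappa$ in place of $\mathsf b^\kappa$, for each $y\in\mathrm D$ with $\Delta^\kappa(y)<\infty$.

**The scheme.** For $\tau>0$ and $\bar x\in\mathrm D$ let
$$\mathsf B(\tau,\bar x;y,x):=\frac1{2\tau}\mathsf d^2(\bar x,y)-\frac1{2\tau}\mathsf d^2(\bar x,x)+\mathsf b(y,x).$$
Starting from $X^0_\tau=x_0$, the variational movement scheme asks for points $X_\tau^n\in\mathrm D$ with
$$\mathsf B(\tau,X^{n-1}_\tau;y,X^n_\tau)\ge0\qquad\text{for all }y\in\mathrm D,\ n\ge1.\tag{VMS}$$
Its piecewise constant interpolant is $\overline X_\tau(t):=X_\tau^{\lceil t/\tau\rceil}$.

**The assumptions.** We say that a bifunction $\mathsf a$ satisfies $(\mathrm C_\xi)$ if, for every $J\ge2$ and $x_1,\dots,x_J\in\mathrm D$, there is a continuous map $z$ from the probability simplex of $\mathbb R^J$ to $\mathrm D$, sending the $j$-th vertex to $x_j$, such that
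$$\mathsf a(z(\alpha),x)\le\sum_j\alpha_j\,\mathsf a(x_j,x)-\frac\xi4\sum_{j,k}\alpha_j\alpha_k\,\mathsf d^2(x_j,x_k)\qquad\text{for all }\alpha\text{ and }x\in\mathrm D.\tag{1.1}$$
When $J=2$ we also require $\alpha\mapsto\mathsf a(y,z(\alpha))$ to be upper semicontinuous for each $y\in\mathrm D$.

Fix $\tau_o\in(0,\infty]$ with $\tau_o^{-1}+\kappa\ge2\eta_+$. We assume the following.

- **(A1)** $\mathsf b(x,x)=0$ and $\mathsf b(x,y)+\mathsf b(y,x)\le\eta\,\mathsf d^2(x,y)$ for all $x,y\in\mathrm D$.
- **(A2)** Each $\mathsf b(\cdot,x)$ has complete sublevels.
- **(A3)** If $x_n\to x$ in $\mathrm D$ and $\sup_n\Delta^\kappa(x_n)<\infty$, then $\limsup_n\mathsf b(y,x_n)\le\mathsf b(y,x)$ for all $y\in\mathrm D$.
- **(A4)** For all $\tau\in(0,\tau_o)$ and $\bar x\in\mathrm D$, the bifunction $\mathsf B(\tau,\bar x;\cdot,\cdot)$ satisfies $(\mathrm C_\xi)$ with $\xi=\tau^{-1}+\kappa$.

### 1.1 Contributions

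**Theorem 1.1 (Well-posedness, after [5]).** *Assume (A1)–(A4).*

*(i) For every $\tau\in(0,\tau_o)$ and $x_0\in\mathrm D$, (VMS) has exactly one solution. For all $y\in\mathrm D$ and $n\ge1$ it satisfies the discrete EVI*
$$\frac1{2\tau}\Big(\mathsf d^2(X^n_\tau,y)-\mathsf d^2(X^{n-1}_\tau,y)+\mathsf d^2(X^n_\tau,X^{n-1}_\tau)\Big)\le\mathsf b^\kappa(y,X^n_\tau).\tag{1.2}$$

*(ii) We have $\Delta=\Delta^\kappa$. If $\Delta(x_0)<\infty$, exactly one strong solution $\mathsf x$ starts from $x_0$, and it is locally Lipschitz. For $T,\tau_*\in(0,\infty)$ with $\lambda\tau_*<1$ there is $C=C(\tau_*,T,\lambda)$ such that*
$$\mathsf d(\overline X_\tau(t),\mathsf x(t))\le C\sqrt\tau\,\Delta(x_0)\qquad\text{for }t\in[0,T],\ \tau\in(0,\tau_o),\ \tau\le\tau_*.\tag{1.3}$$

*(iii) Exactly one weak solution starts from each $x_0\in\overline{\mathrm D}$. Any two weak solutions, and in particular any two strong solutions, satisfy*
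$$\mathsf d(\mathsf x(t),\mathsf y(t))\le \mathrm e^{\lambda(t-s)}\,\mathsf d(\mathsf x(s),\mathsf y(s))\qquad\text{for }0\le s\le t.\tag{1.4}$$
*If $\mathrm D$ is complete and each $\mathsf b(y,\cdot)$ is upper semicontinuous, every weak solution satisfies (EVI) itself in distributions, for all $y\in\mathrm D$.*

The main theorem of [5] is stated informally as Theorem 1.1 there, and precisely as Theorem 5.19 and Corollary 5.22. The statement above contains both precise results. They assume barycentric convexity of $\frac12\mathsf d^2(\bar x,\cdot)$ and of $\mathsf b(\cdot,x)$ along common continuous maps, together with hemicontinuity. Adding the two convexity inequalities gives (A4).

As in [5], data of infinite slope give weak solutions under (A3). The last sentence of (iii) recovers the informal version, which leaves the semicontinuity assumption unspecified.

The condition $\lambda\tau_*<1$ is the one in [5, Theorem 5.18], from which Theorem 5.19 takes its rate. It cannot be dropped: for $\mathsf b(y,x)=(x^2-y^2)/2$ on $\mathbb R$ we have $\lambda=\tau_o=1$ and $X^1_\tau=x_0/(1-\tau)$.

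Our contributions are the following.

- **(C1) An elementary solution of the scheme.** The proof in [5] solves finite subproblems by the KKM lemma, an equivalent of Brouwer's theorem, and then passes to the limit along a net of minimizers. We replace both steps by Lemma 3.1, which uses only Cauchy sequences.
- **(C2) One comparison argument.** In [5], convergence rests on five integral estimates over a strip (Appendix A). Contraction and weak–strong uniqueness take two further arguments (Theorems 5.12 and 5.13). All three follow here from the maximum principle of Lemma 2.2.
- **(C3) Two-point convexity suffices.** The case $J>2$ of (A4) enters in one line, and can be avoided by reducing $\tau_o$ (Corollary 6.1).

No result of [5] is used. From real analysis we need Fatou's lemma and the fact that a continuous function with nonpositive distributional or Dini derivative is nonincreasing.

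### 1.2 Related Literature

**Equilibrium Problems.** Lemma 3.1 is a minimax theorem of the type proved by Fan [9], with uniform convexity in place of compactness. Its proof adapts Shiffman's perturbation argument (see [3, Chapter 1]), which [5, Theorem 3.12] uses for antisymmetric bifunctions. We apply that idea to convex combinations of the functions $\mathsf a(\cdot,x)$, so that no concavity in $x$ is needed. Averaging a monotonicity inequality against convex weights is a device of Minty [14] and Simons [16], and it also appears in the KKM step of [5]. The passage from dual to primal equilibria is Minty's trick, as in [5, Lemma 3.8]. In Hadamard spaces, Kumam and Chaipunya [12] construct resolvents by a KKM principle, and Kohsaka [11] treats saddle functions through an elementary proof of Sion's theorem.

**Dissipative Evolutions.** Our error bound is a metric form of Kobayashi's inequality [10], which simplified the Crandall–Liggett method [8]. The role of $\partial_s+\partial_t$ was identified by Crandall and Evans [6], and it also underlies the method of Nochetto and Savaré [15] followed in [5]. Crandall–Liggett arguments for metric gradient flows are due to Mayer [13] and to Clément and Desch [4]. Penalizing doubled variables is standard for viscosity solutions [7], and proving uniqueness by comparison with limits of the scheme goes back to Bénilan [2]. The slope estimates of Section 4.2 follow [5, Section 4.4 and Proposition 5.16], except that we deduce $\Delta=\Delta^\kappa$ from the resolvent.

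### 1.3 Plan of the paper

Section 2 contains the maximum principle, and Section 3 solves an abstract equilibrium problem. Part (i) of Theorem 1.1 is proved in Section 4, and parts (ii) and (iii) in Section 5. Section 6 treats two-point convexity.

## 2 Preliminaries: weak solutions and a maximum principle

By (A1),
$$\mathsf b^\kappa(y,x)+\mathsf b^\kappa(x,y)\le\lambda\,\mathsf d^2(x,y),\qquad\text{that is,}\qquad \mathsf b^\kappa\le\hat{\mathsf b}^\kappa\ \text{ on }\mathrm D\times\mathrm D.\tag{2.1}$$
By (A2), the extension of $\mathsf b(\cdot,y)$ by $+\infty$ has closed sublevels, so $\hat{\mathsf b}^\kappa(y,\cdot)$ is upper semicontinuous on $\overline{\mathrm D}$. It follows that strong solutions are weak solutions.

We treat discrete and continuous time together. For $h>0$ let
$$I_h:=\{0,h,2h,\dots\},\qquad \partial^hf(t):=\frac{f(t)-f(t-h)}h,$$
and let $I_0:=[0,\infty)$ and $\partial^0f(t):=\limsup_{h\downarrow0}\partial^hf(t)$.

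**Remark 2.1 (Pointwise form).** Every weak solution $\mathsf y$ satisfies
$$\tfrac12\partial^0_t\,\mathsf d^2(\mathsf y(t),x)\le\hat{\mathsf b}^\kappa(x,\mathsf y(t))\qquad\text{for every }t>0\text{ and every }x\text{ with }\Delta^\kappa(x)<\infty.\tag{2.2}$$
Indeed, if a real number $c$ exceeds the right-hand side at $t$, it does so near $t$, by upper semicontinuity. Hence $r\mapsto\frac12\mathsf d^2(\mathsf y(r),x)-cr$ is nonincreasing near $t$.

The same reasoning applies to a continuous curve that satisfies (EVI) in distributions, or at every time with any Dini derivative. Our proof of (1.4) uses only (2.2), so it covers these curves too.

**Lemma 2.2 (Maximum principle).** *Let $h,k,K\ge0$, let $Q:=(I_h\cap[0,S])\times(I_k\cap[0,T])$, and put*
$$w(s,t):=(s-t)^2+hs+kt.$$
*If $v:Q\to\mathbb R$ is continuous and $\partial^h_sv+\partial^k_tv\le0$ wherever $st>0$, then $v-Kw$ attains its maximum over $Q$ at a point with $st=0$.*

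*Proof.* We have $\partial_s^hw=2(s-t)=-\partial_t^kw$. Let $\varepsilon>0$. At a maximum point of $v-Kw-\varepsilon s$ with $st>0$ we would have
$$\partial^h_sv\ge2K(s-t)+\varepsilon,\qquad \partial^k_tv\ge-2K(s-t),$$
contradicting the hypothesis. So the maximum lies on $\{st=0\}$, and we let $\varepsilon\downarrow0$. ∎

## 3 Equilibrium problems

We first prove a minimax lemma for a convex family of functions. We then apply it to the convex hull of the functions $\mathsf a(\cdot,x)$.

**Lemma 3.1 (Minimax).** *Let $\xi>0$, and let $\mathcal F$ be a nonempty convex set of real functions on $\mathrm D$, each bounded below, such that*
$$\tfrac\xi4\mathsf d^2(y,z)\le\phi(y)+\phi(z)-2\inf\phi\qquad\text{for all }\phi\in\mathcal F,\ y,z\in\mathrm D.\tag{3.1}$$
*Suppose that $m:=\sup_{\phi\in\mathcal F}\inf\phi<\infty$. Then there is $y_*\in\overline{\mathrm D}$ such that, whenever $\psi\in\mathcal F$ has complete sublevels, $y_*\in\mathrm D$ and $\psi(y_*)\le m$.*

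*Proof.* Subtracting a constant, assume $m=0$. Choose $\phi_n\in\mathcal F$ with $\phi_n\ge-n^{-2}$. Call a sequence $(y_n)$ in $\mathrm D$ *good* if $\limsup_n\phi_n(y_n)\le0$.

Every good sequence is Cauchy. Indeed, for $k\ge n$ we have $\frac12(\phi_n+\phi_k)\in\mathcal F$, so some $z$ satisfies $\phi_n(z)+\phi_k(z)\le n^{-2}$. By (3.1),
$$\tfrac\xi8\mathsf d^2(y_n,y_k)\le\tfrac\xi4\mathsf d^2(y_n,z)+\tfrac\xi4\mathsf d^2(y_k,z)\le\phi_n(y_n)+\phi_k(y_k)+5n^{-2}.$$
The even terms of one good sequence and the odd terms of another form a good sequence. Thus all good sequences have the same limit.

Now let $\psi\in\mathcal F$. Since $(\psi+n\phi_n)/(n+1)\in\mathcal F$, there is $y_n\in\mathrm D$ with
$$\psi(y_n)+n\phi_n(y_n)\le1/n.$$
This gives $\phi_n(y_n)\le(1-\inf\psi)/n$. So $(y_n)$ is good, and its limit $y_*$ does not depend on $\psi$. It also gives $\psi(y_n)\le2/n$. If $\psi$ has complete sublevels, then $y_*$ belongs to $\{\psi\le\varepsilon\}$ for every $\varepsilon>0$. ∎

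For $J=2$, condition $(\mathrm C_\xi)$ provides a continuous curve $z_t:=z(1-t,t)$ from $x_1$ to $x_2$ with
$$\mathsf a(z_t,x)\le(1-t)\,\mathsf a(x_1,x)+t\,\mathsf a(x_2,x)-\tfrac\xi2t(1-t)\,\mathsf d^2(x_1,x_2)\qquad\text{for all }x\in\mathrm D.\tag{3.2}$$

**Proposition 3.2 (Existence of equilibria).** *Let $\mathsf a$ satisfy (A1), (A2), and $(\mathrm C_\xi)$ with $\xi>2\eta_+$, and let each $\mathsf a(\cdot,x)$ be bounded below. Then there is exactly one $y_*\in\mathrm D$ with $\mathsf a(\cdot,y_*)\ge0$, and*
$$\mathsf a(y,y_*)\ge\tfrac\xi2\mathsf d^2(y,y_*)\qquad\text{for all }y\in\mathrm D.\tag{3.3}$$

*Proof.* **Step 1: The dual problem.** Let $\mathcal F$ consist of all finite convex combinations $\phi=\sum_k\alpha_k\mathsf a(\cdot,x_k)$. The curve in (3.2) does not depend on $x$, so averaging (3.2) at $t=\frac12$ gives (3.1).

For such a $\phi$, put $S:=\sum_{j,k}\alpha_j\alpha_k\mathsf d^2(x_j,x_k)$. By (A1),
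$$\sum_j\alpha_j\phi(x_j)=\frac12\sum_{j,k}\alpha_j\alpha_k\big(\mathsf a(x_j,x_k)+\mathsf a(x_k,x_j)\big)\le\frac\eta2S.\tag{3.4}$$
Averaging (1.1) over $x=x_k$ therefore gives
$$\inf\phi\le\phi(z(\alpha))\le\Big(\frac\eta2-\frac\xi4\Big)S\le0.\tag{3.5}$$
Lemma 3.1 yields $y_*\in\mathrm D$ with $\mathsf a(y_*,x)\le0$ for all $x\in\mathrm D$.

**Step 2: The primal problem.** Join $y_*$ to $y$ by the curve in (3.2), and take $x=z_t$ with $t>0$. Since $\mathsf a(z_t,z_t)=0$ and $\mathsf a(y_*,z_t)\le0$, we get
$$\mathsf a(y,z_t)\ge\tfrac\xi2(1-t)\,\mathsf d^2(y,y_*).$$
The left-hand side is upper semicontinuous in $t$, so letting $t\downarrow0$ proves (3.3).

If also $\mathsf a(\cdot,y')\ge0$, then
$$\tfrac\xi2\mathsf d^2(y',y_*)\le\mathsf a(y',y_*)+\mathsf a(y_*,y')\le\eta\,\mathsf d^2(y',y_*),$$
and hence $y'=y_*$. ∎

**Remark 3.3.** Boundedness below is not listed in [5, Theorem 3.10], but it is needed at this level of generality. On $\mathbb R$, the bifunction $\mathsf a(y,x)=x-y$ has no equilibrium, although it satisfies all the other hypotheses with $\eta=0$ and
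$$z(\alpha)=\sum_j\alpha_jx_j+\frac\xi4\sum_{j,k}\alpha_j\alpha_k|x_j-x_k|^2.$$
For $\mathsf B$ the bound follows from (A1)–(A4), as we show next.

## 4 The variational movement scheme

From now on (A1)–(A4) hold, $\tau\in(0,\tau_o)$, and $\xi=\tau^{-1}+\kappa$. Then $\xi>2\eta_+\ge\eta$, so $\xi>0$ and $\lambda\tau<1$.

### 4.1 The resolvent

**Lemma 4.1 (Lower bound).** *For every $x\in\mathrm D$ there is a constant $C_x$ such that*
$$\mathsf b^\kappa(y,x)\ge-C_x\big(1+\mathsf d(x,y)\big)\qquad\text{for all }y\in\mathrm D.\tag{4.1}$$

*Proof.* By lower semicontinuity, $\mathsf b(\cdot,x)\ge-1$ on a closed ball of some radius $r>0$ about $x$. Fix $\tau<\min\{\tau_o,r^2/2\}$ and put $\psi:=\mathsf B(\tau,x;\cdot,x)$. Then $\psi(x)=0$, $\psi\ge-1$ on the ball, and $\psi>0$ at distance $r$ from $x$.

Let $z_t$ be the curve from $x$ to $y$ given by (A4). If $\psi(y)\le0$, then (3.2) keeps this curve in $\{\psi\le0\}$. It never reaches distance $r$ from $x$, so $y$ lies in the ball. Thus $\psi\ge-1$ on all of $\mathrm D$.

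For arbitrary $y$, (3.2) now gives
$$-1\le\psi(z_t)\le t\,\mathsf b^\kappa(y,x)+\tfrac\xi2t^2\,\mathsf d^2(x,y).$$
Take $t=(1+\mathsf d(x,y))^{-1}$ and $C_x=1+\xi/2$. ∎

*Proof of Theorem 1.1(i).* Let $\mathsf a:=\mathsf B(\tau,\bar x;\cdot,\cdot)$. It satisfies (A1) because the distance terms cancel. It satisfies (A2) because $\mathsf a(\cdot,x)-\mathsf b(\cdot,x)$ is continuous and bounded below. By the triangle inequality,
$$\mathsf a(y,x)\ge\mathsf b^\kappa(y,x)+\tfrac\xi2\mathsf d^2(x,y)-\tfrac1\tau\mathsf d(\bar x,x)\,\mathsf d(x,y),$$
and (4.1) shows that this is bounded below in $y$.

Proposition 3.2 gives a unique point $R_\tau\bar x$ with $\mathsf a(\cdot,R_\tau\bar x)\ge0$. So $X^n_\tau=R_\tau X^{n-1}_\tau$ is the unique solution of (VMS), and (3.3) is exactly (1.2). ∎

### 4.2 Slopes

For $L\in[0,\infty)$ let $\mathrm D_L:=\{x\in\mathrm D:\Delta^\kappa(x)\le L\}$.

**Lemma 4.2 (Slope estimates).** *Each $\mathrm D_L$ is closed in $\mathrm X$, their union is dense in $\overline{\mathrm D}$, and $\Delta=\Delta^\kappa$. For all $x\in\mathrm D$,*
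$$\Delta^\kappa(R_\tau x)\le\frac{\mathsf d(x,R_\tau x)}\tau\le\frac{\Delta^\kappa(x)}{1-\lambda\tau}.\tag{4.2}$$

*Proof.* Let $x_n\in\mathrm D_L$ converge to $x$. For every $y\in\mathrm D$,
$$\hat{\mathsf b}^\kappa(y,x_n)\ge\mathsf b^\kappa(y,x_n)\ge-L\,\mathsf d(x_n,y).$$
Upper semicontinuity gives $\hat{\mathsf b}^\kappa(y,x)>-\infty$, so $x\in\mathrm D$. Then (A3) gives $x\in\mathrm D_L$.

Now let $x\in\mathrm D$ and $\delta:=\mathsf d(x,R_\tau x)$. Inserting $\mathsf d(x,y)\le\delta+\mathsf d(R_\tau x,y)$ into (1.2) gives
$$\mathsf b^\kappa(y,R_\tau x)\ge-\frac\delta\tau\,\mathsf d(R_\tau x,y),$$
which is the first inequality in (4.2). Taking $y=x$ in (1.2) and using (2.1) gives
$$(1-\lambda\tau)\,\delta^2\le-\tau\,\mathsf b^\kappa(R_\tau x,x),\tag{4.3}$$
which implies the second.

By (4.1) and (4.3), $\delta\to0$ as $\tau\downarrow0$. Since $\Delta^\kappa(R_\tau x)<\infty$, this proves density. As $R_\tau x\to x$, (4.3) also gives $\limsup_{\tau\downarrow0}\delta/\tau\le\Delta(x)$. So for any $L>\Delta(x)$ we have $R_\tau x\in\mathrm D_L$ for small $\tau$, and therefore $x\in\mathrm D_L$. Hence $\Delta^\kappa(x)\le\Delta(x)$. ∎

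## 5 Metric evolutions

We apply Lemma 2.2 twice: first to two discrete solutions, then to two curves.

### 5.1 Convergence of the scheme

**Proposition 5.1 (Convergence).** *If $\Delta(x_0)<\infty$, the interpolants $\overline X_\tau$ converge to a locally Lipschitz curve $\mathsf x$, and (1.3) holds. Every $\mathsf x(t)$ lies in $\mathrm D$ and has finite slope, and*
$$\tfrac12\partial^0_t\,\mathsf d^2(\mathsf x(t),y)\le\mathsf b^\kappa(y,\mathsf x(t))\qquad\text{for every }t>0,\ y\in\mathrm D.\tag{5.1}$$
*In particular, $\mathsf x$ is a strong solution.*

*Proof.* **Step 1: The Cauchy estimate.** Fix $T,\tau_*$ as in Theorem 1.1(ii), and put
$$\omega:=\lambda_+,\qquad c:=\exp\frac{\omega(T+\tau_*)}{1-\omega\tau_*},\qquad L:=c\,\Delta(x_0).$$
Consider steps $\sigma\le\tau\le\tau_*$ and indices $m,n$ with $m\tau,\,n\sigma\le T+\tau_*$. Then $(1-\omega\tau)^{-m}\le c$, so iterating (4.2) gives
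$$X^m_\tau\in\mathrm D_L,\qquad\mathsf d(X^m_\tau,X^{m-1}_\tau)\le L\tau.\tag{5.2}$$
The same holds for $\sigma$.

Let $u_{m,n}:=\mathsf d^2(X^m_\tau,X^n_\sigma)$. Test (1.2) for $X_\tau^m$ with $y=X^n_\sigma$, and for $X^n_\sigma$ with $y=X^m_\tau$. Adding and using (2.1), we get
$$\Big(\frac{u_{m,n}-u_{m-1,n}}\tau-\omega u_{m,n}\Big)+\Big(\frac{u_{m,n}-u_{m,n-1}}\sigma-\omega u_{m,n}\Big)\le0\qquad(m,n\ge1).\tag{5.3}$$
Set
$$h:=\frac\tau{1-\omega\tau},\qquad k:=\frac\sigma{1-\omega\sigma},\qquad v(mh,nk):=(1-\omega\tau)^m(1-\omega\sigma)^n\,u_{m,n}.$$
Multiplied by $(1-\omega\tau)^m(1-\omega\sigma)^n$, inequality (5.3) reads $\partial^h_sv+\partial^k_tv\le0$. On the axes, (5.2) gives $v\le L^2w$. By Lemma 2.2 this bound holds throughout, so
$$u_{m,n}\le c^2L^2\big((mh-nk)^2+mh^2+nk^2\big).$$

For $t\in[0,T]$ take $m=\lceil t/\tau\rceil$ and $n=\lceil t/\sigma\rceil$. Both $mh$ and $nk$ lie in $[t,\,t+(1+\omega t)h]$, and $k\le h\le\tau/(1-\omega\tau_*)$. Therefore
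$$\mathsf d(\overline X_\tau(t),\overline X_\sigma(t))\le C(\tau_*,T,\lambda)\sqrt\tau\,\Delta(x_0).$$
Since $\mathrm D_L$ is complete, $\overline X_\tau$ converges uniformly on $[0,T]$ to a curve $\mathsf x$ in $\mathrm D_L$ satisfying (1.3). By (5.2), $\mathsf x$ is $L$-Lipschitz on $[0,T]$. As $T$ is arbitrary, this defines $\mathsf x$ on $[0,\infty)$.

**Step 2: Passage to the limit.** Fix $y\in\mathrm D$ and $0\le s<t\le T$. Summing (1.2) gives
$$\tfrac12\mathsf d^2(\overline X_\tau(t),y)-\tfrac12\mathsf d^2(\overline X_\tau(s),y)\le\int_{\tau\lceil s/\tau\rceil}^{\tau\lceil t/\tau\rceil}\mathsf b^\kappa(y,\overline X_\tau(r))\,\mathrm dr.$$
The integrands are uniformly bounded above, because (2.1) and (4.1) give
$$\mathsf b^\kappa(y,x)\le\hat{\mathsf b}^\kappa(y,x)\le\lambda\,\mathsf d^2(x,y)+C_y\big(1+\mathsf d(x,y)\big).\tag{5.4}$$
By Fatou's lemma and (A3),
$$\tfrac12\mathsf d^2(\mathsf x(t),y)-\tfrac12\mathsf d^2(\mathsf x(s),y)\le\int_s^t\mathsf b^\kappa(y,\mathsf x(r))\,\mathrm dr.\tag{5.5}$$
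The last integrand is upper semicontinuous, again by (A3). Dividing by $t-s$ and letting $s\uparrow t$ proves (5.1). ∎

### 5.2 Contraction and well-posedness

*Proof of Theorem 1.1(ii) and (iii).* **Step 1: Comparison.** Let $\mathsf x$ be a curve from Proposition 5.1, let $\mathsf y$ be any weak solution, and put $u(s,t):=\mathsf d^2(\mathsf x(s),\mathsf y(t))$. If $s,t>0$ and $\mathsf y(t)\in\mathrm D$, then (5.1) and (2.2) give
$$\partial^0_su+\partial^0_tu\le2\,\mathsf b^\kappa(\mathsf y(t),\mathsf x(s))+2\,\hat{\mathsf b}^\kappa(\mathsf x(s),\mathsf y(t))=2\lambda u.$$
If $\mathsf y(t)\notin\mathrm D$, then $\partial_t^0u=-\infty$ by (2.2), while $\partial^0_su$ is finite because $\mathsf x$ is locally Lipschitz.

Thus $v:=\mathrm e^{-\lambda(s+t)}u$ satisfies the hypothesis of Lemma 2.2 on $[0,T]^2$ with $h=k=0$. For every $K>0$,
$$v(T,T)\le\max\big\{v(s,t)-K(s-t)^2:\ s,t\in[0,T],\ st=0\big\}.$$
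As $K\to\infty$ the right-hand side tends to $v(0,0)$, by continuity. Hence
$$\mathsf d(\mathsf x(T),\mathsf y(T))\le\mathrm e^{\lambda T}\,\mathsf d(x_0,\mathsf y(0)).\tag{5.6}$$

**Step 2: Contraction and uniqueness.** For two weak solutions $\mathsf y_1,\mathsf y_2$ and any $x_0$ of finite slope, (5.6) gives
$$\mathsf d(\mathsf y_1(T),\mathsf y_2(T))\le\mathrm e^{\lambda T}\big(\mathsf d(\mathsf y_1(0),x_0)+\mathsf d(x_0,\mathsf y_2(0))\big).$$
By Lemma 4.2 we may let $x_0\to\mathsf y_1(0)$. After a translation in time, this is (1.4). Weak solutions, and hence strong solutions, are therefore determined by their initial data. Together with Lemma 4.2 and Proposition 5.1, this proves (ii).

**Step 3: General initial data.** Approximate $x_0\in\overline{\mathrm D}$ by points of finite slope. By (1.4), the corresponding strong solutions converge locally uniformly to a continuous curve $\mathsf x$ in $\overline{\mathrm D}$ starting from $x_0$.

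Each of these strong solutions satisfies (5.5) with $\hat{\mathsf b}^\kappa$ in place of $\mathsf b^\kappa$. This inequality passes to the limit by (5.4), upper semicontinuity, and Fatou's lemma. So $\mathsf x$ is a weak solution. If $\mathrm D$ is complete and each $\mathsf b(y,\cdot)$ is upper semicontinuous, the same argument applies to (5.5) itself and gives (EVI) in distributions. ∎

By uniqueness, the weak solutions form a semigroup on $\overline{\mathrm D}$. This is the flow of [5, Corollary 5.22].

## 6 Two-point convexity

The proof of Theorem 1.1 is complete. Changing one line of it removes the need for interpolation among more than two points.

**Corollary 6.1 (Two-point convexity suffices).** *Theorem 1.1 remains true if (A4) is assumed only for $J=2$, provided that $\tau_o^{-1}+\kappa\ge4\eta_+$.*

*Proof.* The case $J>2$ was used only in (3.5). Instead, average (3.1) over the pairs $(x_j,x_k)$ with weights $\alpha_j\alpha_k$. By (3.4),
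$$\tfrac\xi4S\le\eta S-2\inf\phi.$$
Since $\xi>4\eta_+$, we again have $\inf\phi\le0$. ∎

The extra condition can always be met by reducing $\tau_o$, so it places no restriction on the continuous problem.

**Example (Hadamard spaces).** Let $\mathrm D$ be a convex subset of a Hadamard space, and let $\mathsf b$ satisfy (A1)–(A3). Suppose that, along geodesics, each $\mathsf b(\cdot,x)$ is $\kappa$-convex and each $\mathsf b(y,\cdot)$ is upper semicontinuous. Since $\frac12\mathsf d^2(\bar x,\cdot)$ is $1$-convex along geodesics, Corollary 6.1 applies.

Although such spaces are listed in [5, Example 3], they need not satisfy the hypotheses of [5, Theorem 5.19]. Barycentric $1$-convexity of $\frac12\mathsf d^2(\bar x,\cdot)$ forces
$$\sum_{j,k}\alpha_j\alpha_k\,\mathsf d^2(x_j,x_k)\le2\sum_j\alpha_j\,\mathsf d^2(\bar x,x_j),$$
which characterizes nonnegative curvature among geodesic spaces [17]. For instance, take a tripod with unit legs, let $\bar x$ be its center, and give equal weights to the three tips. The inequality then reads $8/3\le2$, which is false.
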